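\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\OA}[1]{\ensuremath{(\mathrm{OA}_{#1})}}
\newcommand{\OI}[1]{\ensuremath{(\mathrm{OI}_{#1})}}

\begin{document}
\title{The Hierarchy of Orthoarguesian Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that each generalized orthoarguesian law is strictly stronger than the one before it, and that none of them follows from the corresponding identity law. This settles two problems of Megill and Pavi\v ci\'c on the equations of Hilbert lattices.
\end{abstract}

\maketitle

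\section{Introduction}

Let $u,x_1,\dots,x_k$, $k\ge2$, be elements of an orthomodular lattice and let
\[
\alpha_i=x_i\meet(x_i'\join u),\qquad \beta_i=x_i'\meet(x_i\join u).
\]
For $1\le i,j\le k$ and $3\le l\le k$ define
\begin{equation}\label{eq:D}
\begin{aligned}
D_2(i,j)&=(\alpha_i\join\alpha_j)\meet(\beta_i\join\beta_j),\\
D_l(i,j)&=D_{l-1}(i,j)\meet\big(D_{l-1}(i,l)\join D_{l-1}(j,l)\big).
\end{aligned}
\end{equation}
For $n\ge3$ the \emph{generalized orthoarguesian law} in the $n$ variables $u,x_1,\dots,x_{n-1}$ is
\begin{equation}\tag{$\mathrm{OA}_n$}
\alpha_2\le\alpha_1\join D_{n-1}(1,2).
\end{equation}
This is the law $n$OA of Megill and Pavi\v ci\'c \cite{MP2000,MP2011} with both sides complemented. Their variables $a_1,\dots,a_n$ are our $x_1,x_2,u',x_3,\dots,x_{n-1}$.

These laws hold in the lattice of closed subspaces of every Hilbert space. Indeed, if $w\in u$ and $w_i$ is the projection of $w$ on $x_i$, then $w_i\in\alpha_i$ and $w-w_i\in\beta_i$. So $w_i-w_j\in D_l(i,j)$ by induction, and the vectors $w_2$ are dense in $\alpha_2$.

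The subject began in 1975 with Day's orthoarguesian law, the first equation of Hilbert lattices found not to follow from orthomodularity; see \cite{Greechie1981,GG1984}. Day's law is equivalent to \OA4. Clearly \OA{n+1} implies \OA n. When Megill and Pavi\v ci\'c introduced the sequence they asked whether all these implications are strict \cite[\S5]{MP2000}. The following cases have been settled.

\begin{theorem}[\cite{MP2000,PM2007,MP2011}]\label{thm:known}
For $3\le n\le6$ there is an orthomodular lattice which satisfies \OA n but not \OA{n+1}.
\end{theorem}

The last two cases each took weeks on a computer cluster, and \cite[\S6]{MP2011} asks for a pattern that would work for all $n$. We supply one. An orthomodular lattice has a \emph{strong set of two-valued states} if, whenever $x\nleq y$, some map into $\{0,1\}$ that is additive on orthogonal pairs sends $x$ to $1$ and $y$ to $0$.

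\begin{theorem}\label{thm:strict}
For every $n\ge3$ there is an orthomodular lattice with $12n+2$ elements and a strong set of two-valued states which satisfies \OA n but not \OA{n+1}.
\end{theorem}

So the hierarchy remains strict in the presence of all the Godowski and Mayet--Godowski equations, since these hold whenever there is a strong set of states \cite{Godowski1981,MP2010}. By compactness, the variety defined by all the laws \OA n is not finitely based.

The second problem concerns the \emph{orthoarguesian identity law}
\begin{equation}\tag{$\mathrm{OI}_n$}
D_{n-1}(1,2)=0\ \rightarrow\ \alpha_1=\alpha_2,
\end{equation}
which follows from \OA n by symmetry. (It is usually stated as an equivalence, but the other direction always holds.) The \emph{orthoarguesian identity conjecture} says that \OI n implies \OA n; see \cite{MP2000,PM2007}. We show that this is false for every $n$, although the two sequences of laws define the same class.

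\begin{theorem}\label{thm:chain}
For orthomodular lattices and every $n\ge3$,
\[
\OI{n+1}\ \Longrightarrow\ \OA n\ \Longrightarrow\ \OI n,
\]
and neither implication can be reversed.
\end{theorem}

We take the first of the following two ideas from the treatment of the higher Arguesian identities by Freese and Lipparini \cite{FL2024}, which builds on Haiman \cite{Haiman1991}. The second has an analogue here.
\begin{enumerate}[\quad(1)]
\item In Haiman's lattices the identity fails along a cycle of $n$ pairs, and fewer than $n$ elements cannot detect the cycle \cite[Lemma 3.6]{FL2024}.
\item One instance of the identity can be verified without representing the lattice by permuting equivalence relations. One intermediate point for each substituted pair is enough \cite[Lemma 3.4]{FL2024}.
\end{enumerate}
Haiman's lattices are not ortholattices. In their place we use two families $\alg U_n$ and $\alg V_n$ of wheels with two hubs. (Wheels with one hub were used by Godowski \cite{Godowski1981} for his equations.) In place of (2) we construct, for each substitution, equivalence relations on the set of substituted pairs itself. One further lattice $\alg W$ handles the bottom of the hierarchy.

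\begin{theorem}\label{thm:main}
Let $n\ge3$.
\begin{enumerate}[\quad\normalfont(1)]
\item $\alg U_n$ satisfies \OA n but not \OI{n+1}. It has $12n+2$ elements and a strong set of two-valued states.
\item $\alg V_n$ satisfies \OI{n+1} but not \OA{n+1}.
\item $\alg W$ satisfies \OI3 but not \OA3.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:strict} and~\ref{thm:chain} follow from this and Lemma~\ref{lem:OI}. No proof depends on a computer.

\section{Preliminaries}

For the basic theory of orthomodular lattices see \cite{Kalmbach1983}. We write $x\perp y$ for $x\le y'$. With $u$ fixed, the pairs
\[
\pi(x)=\big(x\meet(x'\join u),\ x'\meet(x\join u)\big)
\]
are called \emph{splittings}. Replacing $x$ by $x'$ interchanges the two coordinates. Whenever two splittings are named $X$ and $Y$ we write
\begin{gather*}
X=(\alpha,\beta),\qquad Y=(\gamma,\delta),\\
P=\alpha\join\gamma,\qquad Q=\beta\join\delta,\qquad d(X,Y)=P\meet Q.
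\end{gather*}
Thus $D_2(i,j)=d(\pi(x_i),\pi(x_j))$.

\begin{lemma}\label{lem:basic}
The following hold in every orthomodular lattice.
\begin{enumerate}[\normalfont(i)]
\item $\alpha\perp\beta$, $\ \alpha\meet u'=\beta\meet u'=0$, and $\alpha\join\beta=u\join\alpha=u\join\beta$.
\item $P\le\alpha\join Q$.
\item If the lattice is finite, it suffices to check \OA n or \OI n when $u$ is an atom.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements of (i) are immediate. If $X=\pi(x)$, the Foulis--Holland theorem shows that the three joins equal $(x\join u)\meet(x'\join u)$. By (i), $\gamma\le u\join\delta\le\alpha\join\beta\join\delta$, which gives (ii). For (iii), note that $u$ is a join of atoms, the Sasaki projections $u\mapsto\alpha_i$ preserve joins, and $D_l(i,j)$ is monotone in $u$.
\end{proof}

\begin{lemma}\label{lem:bounds}
Let $u,x_1,\dots,x_k$ be given, and let $S=\{\pi(x_1),\dots,\pi(x_k)\}$.
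\begin{enumerate}[\normalfont(i)]
\item If $k\ge3$ and $D_2(i,j)\le y$ for all consecutive terms $i,j$ of the sequence $1,3,4,\dots,k,2$, then $D_k(1,2)\le y$.
\item Suppose $\mu$ is a symmetric map from $S^2$ to the lattice such that $\mu\le d$ and $\mu(X,Y)\le\mu(X,Z)\join\mu(Y,Z)$ for all $X,Y,Z\in S$. Then $\mu(\pi(x_1),\pi(x_2))\le D_k(1,2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), induction gives $D_{l-1}(1,l)\le y$ for $3\le l\le k$. Then $D_k(1,2)\le D_{k-1}(1,k)\join D_2(2,k)\le y$. For (ii), induction on $l$ gives $\mu(\pi(x_i),\pi(x_j))\le D_l(i,j)$ for all $i$ and $j$.
\end{proof}

\begin{lemma}\label{lem:OI}
\OI{n+1} implies \OA n.
\end{lemma}

\begin{proof}
Let $k=n-1$. Given $u,x_1,\dots,x_k$, put $e=\alpha_1\join D_k(1,2)$ and $y=\alpha_2\meet e$, and let $\pi(y)=(\gamma,\delta)$. Let $\tilde D$ denote the elements \eqref{eq:D} formed from $u$ and the sequence $y,x_2,\dots,x_k,x_1$. Then
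\[
\tilde D_k(1,k+1)\le\gamma\join\alpha_1\le e
\quad\text{and}\quad
\tilde D_k(2,k+1)=D_k(1,2)\le e.
\]
Since $\gamma\le y\le\alpha_2$ and $\delta,\beta_2\le y'$, we also have $\tilde D_2(1,2)\le\alpha_2\meet y'$. Hence $\tilde D_{k+1}(1,2)\le e\meet\alpha_2\meet y'=0$. Now \OI{n+1} gives $\alpha_2=\gamma\le e$.
\end{proof}

\subsection*{Greechie lattices}
By a \emph{Greechie graph} we mean a finite nonempty graph without isolated vertices or $4$-cycles in which every edge lies in a triangle. So two distinct vertices have at most one common neighbor, and each edge has a unique \emph{third vertex}. The triangles are called \emph{blocks}. A vertex is \emph{pendant} if it lies in only one block, and a block is \emph{full} if it has no pendant vertex. A $5$-cycle has no chord, so it contains no pendant vertex.

A Greechie graph $\Gamma$ determines an orthomodular lattice $\alg L(\Gamma)$ \cite{Greechie1971}. Its elements are $0$, $1$, the vertices $a$ (the atoms) and their complements $a'$ (the coatoms), with $a\le b'$ if and only if $a$ and $b$ are adjacent. For distinct atoms, $a\join b=c'$ if $c$ is a common neighbor, and $a\join b=1$ if there is none.

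Let $u$ be an atom. For an atom $a$ there are three possibilities, and we give $\pi(a')$ the same name as $\pi(a)$.
\begin{itemize}
\item If $a$ is equal or adjacent to $u$, then $\pi(a)$ is $(u,0)$ or $(0,u)$. It is \emph{trivial}.
\item If $a$ has distance $2$ from $u$, there is a unique block $\{a,b,r\}$ with $r\perp u$. Then $b$ also has distance $2$ from $u$, and $\pi(a)=\pi(b')=(a,b)$. It is \emph{near}.
\item Otherwise $\pi(a)=(a,a')$. It is \emph{far}.
\end{itemize}
A nontrivial splitting $(\alpha,\beta)$ equals both $\pi(\alpha)$ and $\pi(\beta')$. So it is determined by its first coordinate, and also by its second.

\section{Greechie lattices and higher order orthoarguesian laws}

A \emph{prism} consists of two disjoint blocks $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$ such that, for each $i$, the vertices $a_i$ and $b_i$ have a common neighbor outside both blocks. Both blocks of a prism are full. In this section $\Gamma$ is a Greechie graph without prisms and $u$ is an atom of $\alg L(\Gamma)$.

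\begin{lemma}\label{lem:step}
Let $X$ and $Y$ be splittings.
\begin{enumerate}[\normalfont(i)]
\item Suppose $X\ne Y$ and $P$, $Q$ are incomparable. Then $X$ and $Y$ are nontrivial, and there is a block $\{a,b,c\}$ such that $a$ is the first coordinate of one of them, $b$ is the second coordinate of the other, and $d(X,Y)=c$. This block contains no neighbor of $u$.
\item $\gamma\le\alpha\join d(X,Y)$ and $\delta\le\beta\join d(X,Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lemma~\ref{lem:basic}(ii) and symmetry give $\alpha,\gamma\nleq Q$ and $\beta,\delta\nleq P$. So $X$ and $Y$ are nontrivial, whence $\alpha\ne\gamma$ and $\beta\ne\delta$. As $P,Q\neq1$, we have $P=e'$ and $Q=f'$ for distinct atoms $e$ and $f$.

Suppose $\alpha\perp\delta$. We have $\alpha\neq\delta'$ because $\pi(\alpha)\ne\pi(\delta')$. So $a=\alpha$ and $b=\delta$ are adjacent atoms, $P=b'$, $Q=a'$, and $d(X,Y)$ is their third vertex $c$. Neither $a$ nor $b$ is adjacent to $u$, and $c\perp u$ would give $X=(a,b)=Y$. Thus (i) holds. The case $\beta\perp\gamma$ is symmetric.

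Suppose neither case occurs. Then no coordinate is a coatom: for example, $\alpha=P$ would give $\gamma\le\alpha\perp\beta$. So $X$ and $Y$ are near. Let $\{\alpha,\beta,r\}$ and $\{\gamma,\delta,s\}$ be their blocks, so that $r,s\perp u$. We have $r\ne s$, since otherwise $e=r=f$. The four coordinates are distinct and are not equal or adjacent to $u$. Hence the blocks are disjoint and do not contain $u$.

The vertex $e$ is adjacent to $\alpha$ and $\gamma$, so it is none of the four coordinates. If $e=r$, then $u$ and $\gamma$ have the two common neighbors $r$ and $s$. Thus $e\ne r$, and likewise $e\neq s$. In the same way $f$ lies outside both blocks. So the blocks form a prism, a contradiction.

(ii) By symmetry it is enough to prove the first inequality. It is clear if $X=Y$ or $P\le Q$, and it follows from Lemma~\ref{lem:basic}(ii) if $Q\le P$. In the remaining case $P$ is a coatom, $d(X,Y)$ is an atom, and $\alpha\nleq d(X,Y)$. So $\alpha\join d(X,Y)=P$.
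\end{proof}

Let $z$ be an atom. A \emph{$z$-detour of length $l\ge2$} is a sequence $X_0,\dots,X_l$ of distinct splittings such that $d(X_i,X_j)\le z'$ if and only if $|i-j|\le1$. Its \emph{ends} are $X_0$ and $X_l$. The next lemma plays the part of \cite[Lemma 3.4]{FL2024}.

\begin{lemma}\label{lem:criterion}
Let $S=\{\pi(x_1),\dots,\pi(x_k)\}$. Suppose that whenever $X$ and $Y$ are the ends of a $z$-detour contained in $S$, we have $d(X,Y)=1$ and $z$ is determined by $X$ and $Y$. Then $\alpha_2\le\alpha_1\join D_k(1,2)$.
\end{lemma}

\begin{proof}
Let $\theta_z$ be the equivalence relation on $S$ generated by the pairs with $d(X,Y)\le z'$. By taking a shortest connecting chain we see that $X\mathrel{\theta_z}Y$ if and only if either $d(X,Y)\le z'$ or $X$ and $Y$ are the ends of a $z$-detour in $S$.

Put $\mu(X,Y)=z'$ if $X$ and $Y$ are the ends of a $z$-detour in $S$, and put $\mu(X,Y)=d(X,Y)$ if there is no such $z$. By hypothesis $\mu$ is well defined, $\mu\le d$, and for every atom $z$
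\[
\mu(X,Y)\le z'\quad\text{if and only if}\quad X\mathrel{\theta_z}Y.
\]
Every element is a meet of coatoms and each $\theta_z$ is transitive, so Lemma~\ref{lem:bounds}(ii) applies to $\mu$. Now let $\alpha_1\join D_k(1,2)\le z'$. Then $\pi(x_1)\mathrel{\theta_z}\pi(x_2)$. Applying Lemma~\ref{lem:step}(ii) along a connecting chain gives $\alpha_2\le z'$.
\end{proof}

It remains to locate the detours in the graph.

\begin{lemma}\label{lem:walk}
Let $X_0,\dots,X_l$ be a $z$-detour. There is a walk $q_0,\dots,q_{2l-1}$ in $\Gamma$ with the following properties, where $c_i$ is the third vertex of $q_iq_{i+1}$.
\begin{enumerate}[\normalfont(i)]
\item Every $X_i$ is nontrivial. The vertex $q_{2i}$ is a coordinate of $X_i$, and $q_{2i+1}$ is a coordinate of $X_{i+1}$. The even-numbered vertices all occupy the same position, first or second, and the odd-numbered ones occupy the other.
\item $d(X_i,X_{i+1})=c_{2i}\perp z$, and the block of $q_{2i}q_{2i+1}$ contains no neighbor of $u$. For odd $i$ we have $c_i\perp u$. No $q_i$ is equal or adjacent to $u$ or $z$, and no $c_i$ is pendant.
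\item For $1\le i\le 2l-3$ the edge $q_iq_{i+1}$ lies in a full block, and
\[
(f,c_{i-1},q_i,q_{i+1},c_{i+1})
\]
is a $5$-cycle, where $f=z$ for odd $i$ and $f=u$ for even $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a coordinate of some $X_i$ were below $z'$, then by Lemma~\ref{lem:step}(ii) the corresponding coordinate of every $X_j$ would be, and $d(X_0,X_l)\le z'$. So no coordinate is below $z'$. Hence Lemma~\ref{lem:step}(i) applies to $X_i$ and $X_{i+1}$. It gives a block $\{q_{2i},q_{2i+1},c_{2i}\}$, where $q_{2i}$ and $q_{2i+1}$ are coordinates of $X_i$ and $X_{i+1}$ in opposite positions. No $q_j$ is equal or adjacent to $u$, or adjacent to $z$. Since each $q_j$ is adjacent to another one, none equals $z$.

Let $0<i<l$ and suppose $q_{2i-1}=q_{2i}$. This vertex and $z$ have the common neighbors $c_{2i-2}$ and $c_{2i}$, which are therefore equal. Then $q_{2i-2}=q_{2i+1}$, in the same position, and so $X_{i-1}=X_{i+1}$. This is impossible. Thus $X_i$ has the two atoms $q_{2i-1}$ and $q_{2i}$ as its coordinates. So it is near, these atoms are adjacent, and $c_{2i-1}\perp u$. Each $c_j$ has a neighbor, $u$ or $z$, outside the block of $q_jq_{j+1}$. This proves (i) and (ii).

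By (ii), consecutive edges of the walk lie in different blocks. So $c_{i-1}\ne c_{i+1}$, since otherwise both would equal $c_i$. The five vertices in (iii) are now distinct by (ii), and they form a cycle. Hence $q_i$ and $q_{i+1}$ are not pendant, and neither is $c_i$.
\end{proof}

\begin{corollary}\label{cor:all}
If a Greechie graph has no prism and no $5$-cycle, then its lattice satisfies \OA n for every $n$.\qed
\end{corollary}

\begin{remark}
The laws \OA n do not exhaust what can be proved by adding and subtracting orthogonal projections of a vector. Take a finite cubic bipartite graph of girth $8$, such as the Tutte--Coxeter graph, and cut one edge into two half-edges $a$ and $b$. Let $\Gamma$ have the edges and half-edges as vertices, adjacent when they share an end. Its cycles have length $3$ or at least $8$, while a prism yields a $6$-cycle. So Corollary~\ref{cor:all} applies.

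Now let $x_p$, for $p\in\Gamma$, be closed subspaces of a Hilbert space, with $x_p\perp x_q$ for adjacent $p$ and $q$. Then
\[
\bigwedge_{B\text{ a block}}\ \bigvee_{p\in B}x_p\ \le\ x_a'\join(x_a\meet x_b).
\]
For if $w$ lies in the left side and has projections $w_p$, then $w=\sum_{p\in B}w_p$ for each $B$. Adding these equations with the signs given by the bipartition yields $w_a=w_b$. Ordering the vertices, and meeting each $x_p$ with $x_q'$ for all earlier neighbors $q$, turns the statement into an equation. It fails in $\alg L(\Gamma)$ at $x_p=p$. Compare the question in \cite[\S7]{MP2010} on Mayet's equations $\mathcal E_A$.
\end{remark}

\section{The lattices $\alg U_n$ and $\alg V_n$}

To \emph{attach} a new vertex $v$ to a set $Z$ of vertices, join $v$ to each member of $Z$ and complete each new edge to a block with a new pendant vertex. If the members of $Z$ are at pairwise distance at least $3$, this takes Greechie graphs to Greechie graphs. The new $5$-cycles consist of $v$ and a path of length $3$ between two members of $Z$.

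Fix $n\ge3$. Start with the ring of blocks
\[
R_j=\{p_j,p_{j+1},t_j\},\qquad j\in\mathbb Z/2n.
\]
We call the $p_j$ \emph{rim vertices}. Attach a \emph{hub} $h_0$ to $\{t_0,t_2,\dots,t_{2n-4}\}$ and a hub $h_1$ to $\{t_1,t_3,\dots,t_{2n-3}\}$. Reading the index of a hub modulo $2$, the new blocks are
\[
\{h_j,t_j,s_j\},\qquad 0\le j\le 2n-3.
\]
The vertices $t_{-2}$ and $t_{-1}$ remain pendant. Let $\alg U_n$ be the lattice of this graph. It has $6n$ atoms, and so $12n+2$ elements.

Next attach $y_0$ to $\{h_0,p_{-1}\}$, then $y_1$ to $\{h_1,p_{-1}\}$, and then $g$ to $\{y_1,p_1\}$. Let $\alg V_n$ be the lattice of the resulting graph, and let $g^*$ be the third vertex of $gp_1$.

The distance condition holds at each of the five attachments. In both graphs the full blocks are $R_0,\dots,R_{2n-3}$. The ring has no $5$-cycle, so listing the paths of length $3$ at each attachment gives all the $5$-cycles. For $\alg U_n$ they are
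\begin{equation}\label{eq:pent1}
(h_{j+1},t_{j-1},p_j,p_{j+1},t_{j+1}),\qquad 1\le j\le 2n-4.
\end{equation}
For $\alg V_n$ there are four more:
\begin{equation}\label{eq:pent2}
\begin{aligned}
&(y_0,h_0,t_0,p_0,p_{-1}),&\quad&(y_1,h_1,t_{-3},p_{-2},p_{-1}),\\
&(g,y_1,h_1,t_1,p_1),&&(g,y_1,p_{-1},p_0,p_1).
\end{aligned}
\end{equation}

\begin{lemma}
Neither graph has a prism.
\end{lemma}

\begin{proof}
The blocks of a prism would be $R_j$ and $R_k$ with $0\le j$ and $j+2\le k\le 2n-3$. The neighbors of $p_j$ outside $R_j$ are $p_{j-1}$, $t_{j-1}$ and possibly $g$, $g^*$. One of these has a neighbor in $R_k$ only when $j=0$ and $k=2n-3$. But the neighbors of $t_0$ outside $R_0$ are $h_0$ and $s_0$, and neither has a neighbor in $R_{2n-3}$.
\end{proof}

\begin{lemma}\label{lem:detours}
Let $u$ be an atom of\/ $\alg U_n$ or $\alg V_n$, and let $X$ and $Y$ be the ends of a $z$-detour of length $l$.
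\begin{enumerate}[\normalfont(i)]
\item Either $d(X,Y)=1$, or else $l=n-1$, $z$ is a hub, $d(X,Y)=p_{-1}'$, and the values of $d$ on consecutive terms of the detour are distinct vertices $t_j$.
\item The atom $z$ is determined by $u$, $X$ and $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the walk given by Lemma~\ref{lem:walk}, and consider four consecutive vertices of it. The middle two form an edge lying in a full block and in a $5$-cycle. The outer two are the third vertices of the neighboring edges of that cycle. By \eqref{eq:pent1} and \eqref{eq:pent2}, the four vertices are, up to reversal, either
\begin{equation}\label{eq:rim}
(p_{j-1},p_j,p_{j+1},p_{j+2}),\quad\text{with }f=h_{j+1},
\end{equation}
or one of
\begin{equation}\label{eq:short}
\begin{aligned}
&(s_{j-1},t_{j-1},p_j,t_j),&\quad&(s_{j+1},t_{j+1},p_{j+1},t_j),\\
&(s_1,t_1,p_1,g^*),&&(t_{-1},p_0,p_1,g^*).
\end{aligned}
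\end{equation}
Each sequence in \eqref{eq:short} begins with a pendant vertex. If it occurs, that vertex must be an end of the walk, say $q_0$. If $l\ge3$, then $(q_1,q_2,q_3,q_4)$ has no pendant vertex and so has the form \eqref{eq:rim}. This is impossible, as $q_3$ is not a rim vertex. Hence either the whole walk is one of \eqref{eq:short}, or it runs along the rim. In proving (i) we may reverse the detour and interchange coordinates, so we assume $\alpha=q_0$ and $\delta=q_{2l-1}$.

Suppose the walk is one of \eqref{eq:short}. The blocks of its first and last edges contain no neighbor of $u$, so the splitting at a pendant end is far. Thus $X=(q_0,q_0')$. Since $q_0$ and $q_3$ are not adjacent, $Q=1$, and also $P=1$ if $Y$ is far. If $Y$ is near, then $q_3=t_j$ and $q_0=s_{j\pm1}$. The block of $Y$ is not $R_j$, so it is $\{h_j,t_j,s_j\}$. The neighbor of $u$ in it is not pendant, so $\gamma=s_j$. As $s_j$ and $s_{j\pm1}$ have no common neighbor, again $P=1$.

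Suppose the walk runs along the rim. Since no $c_i$ is pendant, we may take it to be $p_a,\dots,p_b$ with $0\le a<b\le 2n-2$ and $b-a=2l-1$. Then $z=h_a$ by \eqref{eq:rim}. Since $u\perp t_{a+1}$ and $u\notin R_{a+1}$,
\begin{equation}\label{eq:u}
u\in\{h_{a+1},s_{a+1}\}.
\end{equation}
So the only possible common neighbor of $u$ and $p_a$ is $t_{a-1}$, and it requires $a\ge1$. Likewise the only possible one for $u$ and $p_b$ is $t_b$, and it requires $b\le 2n-3$. Hence
\[
\beta\in\{p_a',\,p_{a-1}\},\qquad\gamma\in\{p_b',\,p_{b+1}\},
\]
where only indices between $0$ and $2n-2$ occur. The vertices $p_a$ and $p_b$ are not adjacent. So each of $P$ and $Q$ is either $1$ or of the form $p_i\join p_{i+2l}$ with $0\le i<i+2l\le 2n-2$. As $2l\ge4$, this join is $1$ unless $i=0$ and $l=n-1$, when it is $p_{-1}'$. The values of $d$ on consecutive terms are $t_a,t_{a+2},\dots,t_{b-1}$. This proves (i).

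For (ii), take two detours with ends $X$ and $Y$. If both walks run along the rim, then \eqref{eq:u} shows that $u$ determines the hub $z$. Otherwise one walk has a pendant end, say $q_0$ at $X$. Then $X$ is far, and $q_0$ is the only atom among its coordinates. So both walks start at $q_0$, and both end at the coordinate of $Y$ in the opposite position. A walk in \eqref{eq:short} is determined by its ends, so the walks coincide. Finally, $z$ is the unique common neighbor of $c_0$ and $c_2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(1) and (2)}

\subsection*{The laws that hold}
By Lemma~\ref{lem:basic}(iii) we may assume $u$ is an atom. A substitution into \OA n produces at most $n-1$ splittings, so a detour among them has length at most $n-2$. By Lemmas~\ref{lem:detours} and~\ref{lem:criterion}, $\alg U_n$ satisfies \OA n.

Now let $x_1,\dots,x_n\in\alg V_n$ satisfy $D_n(1,2)=0$, and let $S$ be the set of their splittings. If the hypothesis of Lemma~\ref{lem:criterion} holds, then $\alpha_2\le\alpha_1$, and by symmetry $\alpha_1=\alpha_2$.

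Otherwise $S$ consists of the $n$ terms $X_0,\dots,X_{n-1}$ of an $h_i$-detour as in the second case of Lemma~\ref{lem:detours}(i), where $i\in\{0,1\}$. In particular $\pi(x_1)\ne\pi(x_2)$. Define a symmetric map $\mu$, zero on the diagonal, by
\[
\mu(X_j,X_{j+1})=d(X_j,X_{j+1}),\qquad\mu(X_0,X_{n-1})=y_i,
\]
and $\mu=h_i'$ on the remaining pairs. Those pairs are the ends of shorter detours, so $d=1$ on them. Also $y_i\le p_{-1}'$. Thus $\mu\le d$. The $n$ displayed values are distinct atoms below $h_i'$, so $\mu(X,Z)\join\mu(Y,Z)=h_i'$ for distinct $X$, $Y$, $Z$. Lemma~\ref{lem:bounds}(ii) now gives $D_n(1,2)\neq0$, a contradiction. So $\alg V_n$ satisfies \OI{n+1}.

\subsection*{The laws that fail}
In either lattice let $u=h_0$ and
\[
(x_1,x_3,x_4,\dots,x_n,x_2)=(p_0,p_2,p_4,\dots,p_{2n-4},p_{2n-2}).
\]
For $0\le j\le n-2$ we have $\pi(p_{2j})=(p_{2j},p_{2j+1})$, while $\pi(p_{2n-2})=(p_{2n-2},p_{2n-2}')$. Hence, for these $j$,
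\[
d(\pi(p_{2j}),\pi(p_{2j+2}))\le p_{2j+1}'\meet p_{2j+2}'=t_{2j+1}\le h_1'.
\]
Also $D_2(1,2)\le p_0\join p_{2n-2}=p_{-1}'$. By Lemma~\ref{lem:bounds}(i),
\[
D_n(1,2)\le h_1'\meet p_{-1}'.
\]
In $\alg U_n$ this meet is $0$ while $\alpha_1\neq\alpha_2$, so \OI{n+1} fails.

In $\alg V_n$ the meet is $y_1$. So $\beta_1\join D_n(1,2)\le p_1\join y_1=g'$, whereas $\beta_2=p_{2n-2}'\nleq g'$. Replacing every $x_i$ by $x_i'$ interchanges $\alpha_i$ with $\beta_i$ and leaves $D_n(1,2)$ unchanged. So \OA{n+1} fails.

\subsection*{States}
A set of vertices meeting each block exactly once defines a two-valued state on $\alg U_n$. If $x\nleq y$, there are nonadjacent, possibly equal, atoms $a\le x$ and $b\le y'$. So it suffices to find such a set containing any two given nonadjacent vertices $a$ and $b$.

Choose a set $I$ of pairwise nonadjacent rim vertices, and add every $t_j$ for which $I$ misses $R_j$. A hub may then be added if none of its neighbors has been chosen. Finally add each $s_j$ whose block has not yet been met. The result meets each block exactly once.

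If neither $a$ nor $b$ is a hub, add no hub. Then $t_j$ is chosen when $I$ misses $R_j$, and $s_j$ when $I$ meets $R_j$. Put into $I$ those of $a$, $b$ that are rim vertices. For each that is an $s_j$, put in one of $p_j$, $p_{j+1}$. This can be done without conflict, since $t_j$ is the only vertex adjacent to both.

Let $a=h_i$. If $b$ is not one of the $t_j$, let $I$ consist of all the even or all the odd rim vertices, so as to contain $b$ if $b$ is a rim vertex. Add $h_i$, and add $b$ if it is a hub. If $b$ is one of the $t_j$, let $k\in\{-2,-1\}$ have the parity of $i$. Choose $m$ of the other parity with $b\in\{t_k,t_m\}$. Removing $R_k$ and $R_m$ from the ring leaves two arcs, each with an even number of blocks. So we can choose $I$ to miss exactly $R_k$ and $R_m$, and then add $h_i$.\qed

\section{Proof of Theorem~\ref{thm:main}(3)}

For the last example we need blocks with four vertices. Start with disjoint triangles $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$. Attach $e_i$ to $\{a_i,b_i\}$ for $i=1,2,3$, and then attach $y_i$ to $\{e_j:j\ne i\}$ for $i=1,2,3$. This is a Greechie graph. Let $a^*$ and $y^*$ be the third vertices of $e_1a_1$ and $e_1y_3$, and put
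\[
M=\{a_1,a^*,y_3,y^*\}.
\]
Now add one vertex $g$, adjacent exactly to $M\cup\{e_1\}$, and let $K=M\cup\{e_1,g\}$.

In this graph a \emph{block} is a maximal clique. There are two blocks of size four, both inside $K$. The others are triangles with at most one vertex in $K$. Any two vertices of $M\cup\{e_1\}$ already have a common neighbor in that set, so a vertex outside $K$ has at most one neighbor in $K$. It follows that
\begin{equation}\label{eq:K}
\text{every $4$-cycle lies in $K$.}
\end{equation}
Hence a vertex outside a block $B$ has at most one neighbor in $B$, unless both lie in $K$. In that case its neighbors in $B$ are $e_1$ and $g$.

Write $T^\perp$ for the set of common neighbors of a set $T$. Let $\alg W$ be the ortholattice of all sets of the form $T^\perp$, ordered by inclusion.

\begin{lemma}\label{lem:W}
Each element of\/ $\alg W$ equals $T^{\perp\perp}$ for every maximal clique $T$ in it. The lattice $\alg W$ is orthomodular, and its atoms are the singletons.
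\end{lemma}

\begin{proof}
Let $B$ be a block and $S\subseteq B$. We claim $S^\perp=(B\setminus S)^{\perp\perp}$. It suffices to show that any $v\in S^\perp$ and $w\in(B\setminus S)^\perp$ are adjacent. This is clear if one of them lies in $B$. And they cannot both lie outside $B$, since their neighbors cover $B$. This proves the claim. Taking $S=B\setminus\{v\}$ shows that $\{v\}\in\alg W$.

Consider an element $S^\perp$ and a maximal clique $T$ in it. If $S$ is a clique, then $S\cup T$ is a block and the claim applies. Otherwise $S^\perp$ has at most one element or equals $\{e_1,g\}$, by \eqref{eq:K}, and so $T=S^\perp$.

Orthomodularity follows by Dacey's argument \cite{Dacey1968}. If $x\le y$ and $x'\meet y=0$, then a maximal clique in $x$ is maximal in $y$, so $x=y$.
\end{proof}

With $u=e_3$ we have $\pi(a_1)=(a_1,a_2)$ and $\pi(b_1)=(b_1,b_2)$. The value of $d$ on these is $e_1'\meet e_2'=y_3$. But $a_1\join y_3=M$ does not contain $b_1$. So \OA3 fails in $\alg W$.

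To prove \OI3, suppose that $u$ is an atom and that $X$, $Y$ are splittings with $P\meet Q=0$ and $\alpha\ne\gamma$. We first show that
\begin{equation}\label{eq:nc}
\text{$\alpha$ does not commute with $\delta$, and $\beta$ does not commute with $\gamma$.}
\end{equation}
If $\alpha$ commutes with $\delta$, then $\alpha\perp\delta$ because $\alpha\meet\delta=0$. So $Q\le\alpha'$, and Lemma~\ref{lem:basic}(ii) gives $P\meet\alpha'\le(\alpha\join Q)\meet\alpha'=Q$. Hence $P\meet\alpha'=0$, that is, $P=\alpha$. Then $\gamma\perp\beta$, and the same argument gives $P=\gamma$, a contradiction. By symmetry \eqref{eq:nc} follows.

In particular all four coordinates are nonzero, and so $P,Q\ne1$. Let $\rho=(\alpha\join\beta)'$ and $\sigma=(\gamma\join\delta)'$. If $\rho=0$, then $P\meet\alpha'=P\meet\beta=0$, so $\gamma\le\alpha\perp\beta$, contrary to \eqref{eq:nc}. Thus $\rho\neq0$, and likewise $\sigma\ne0$.

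By Lemma~\ref{lem:W}, maximal cliques in $\alpha$, $\beta$, $\rho$ partition a block $B$ into three nonempty parts. In the same way $\gamma$, $\delta$, $\sigma$ give a block $C$. By Lemma~\ref{lem:basic}(i), $u$ is adjacent to every vertex of $\rho$ and $\sigma$, and to no vertex of the four coordinates. So $u\notin B\cup C$. By \eqref{eq:nc}, $B\ne C$.

Suppose $B$ and $C$ both have four vertices. A join of some of $e_1$, $g$, $M$ lies in the Boolean algebras generated by both blocks. So by \eqref{eq:nc}, each of the parts belonging to $\alpha$, $\beta$, $\gamma$, $\delta$ contains exactly one vertex of $M$. Then $P$ and $Q$ each contain two nonadjacent vertices of $M$. The join of two such vertices is $M$, contrary to $P\meet Q=0$.

By symmetry we may now assume that $C=\{\gamma,\delta,\sigma\}$ is a triangle. By \eqref{eq:K}, no $4$-cycle contains two vertices of $C$. By \eqref{eq:nc}, $\gamma,\delta\notin B$. Fix $a\in B\cap\alpha$ and $r\in B\cap\rho$.

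If $\sigma\in B$, then $\sigma\in\rho$ because $\sigma\perp u$, and so $\sigma\in P'$. A second vertex $v$ of $P'$ would give the $4$-cycle $(\sigma,\gamma,v,a)$. So $P=\sigma'$, and likewise $Q=\sigma'$, a contradiction. Hence $B$ and $C$ are disjoint.

Choose vertices $v\in P'$ and $w\in Q'$. By \eqref{eq:nc} neither is $\gamma$ or $\delta$. We claim $v\notin B\cup C$. Certainly $v\notin\alpha$. If $v\in B\cap\beta$, then $(v,\gamma,\delta,w)$ is a $4$-cycle, and if $v\in B\cap\rho$, then $(v,\gamma,\sigma,u)$ is one. Both are impossible. If $v=\sigma$, then the $4$-cycle $(\sigma,a,r,u)$ lies in $K$. So $B\subseteq K$, and $\sigma$ and $u$ have the same neighbors in $B$. This gives $a\perp u$, which is false. The claim follows, and in the same way $w\notin B\cup C$.

Thus every vertex of $B\cup C$ has a neighbor, $u$, $v$ or $w$, outside its block. The only blocks with this property are $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$. The vertices $a_i$ and $b_j$ have a common neighbor only if $i=j$, and then $e_i$ is the only one. So $P=e_i'$ and $Q=e_j'$ for some $i\ne j$. If $k$ is the third index, then $y_k\le P\meet Q$. This contradiction proves Theorem~\ref{thm:main}, and with it Theorems~\ref{thm:strict} and~\ref{thm:chain}.\qed

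\end{document}
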